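\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Endpoint restriction on logarithmic windows]{Sharp logarithmic improvements of endpoint eigenfunction restriction estimates in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that shrinking a spectral window from width $1$ to width $1/\log\lambda$ improves the endpoint $L^2$ restriction bound on a submanifold of codimension two by the optimal factor $(\log\lambda)^{-1/2}$. This holds for every smooth curve in a negatively curved 3-manifold, for every smooth submanifold of a negatively curved locally symmetric space, and for pieces of complete totally geodesic submanifolds in variable negative curvature. In nonpositive curvature, and on 3-manifolds without conjugate points, it holds with an additional $\log\log\lambda$ term, which is absent for submanifolds of finite type. We show that this term is necessary in every dimension $n\ge4$, even for totally geodesic submanifolds.
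\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, let $P=\sqrt{-\Delta_g}$, and let $e_\lambda$ be $L^2$-normalized with $Pe_\lambda=\lambda e_\lambda$. Sogge's $L^p$ bounds for $e_\lambda$ \cite{So} hold for all functions with spectrum in $[\lambda,\lambda+1]$. Under curvature assumptions one can work with windows of width $1/\log\lambda$ instead, and the most that this can gain is a factor $(\log\lambda)^{-1/2}$. For large $p$ this gain is due to B\'erard \cite{Be} and Hassell and Tacy \cite{HT}. See \cite{Z2} for the present state of the problem for all $p$.

We study restrictions to a submanifold $\Sigma$ of codimension two. Burq, G\'erard and Tzvetkov \cite{BGT} and Hu \cite{Hu} proved that $\|e_\lambda\|_{L^p(\Sigma)}\le C\lambda^{\frac{n-1}2-\frac{n-2}p}$ for $p>2$, and that at the endpoint
\begin{equation}\label{bgt}
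\|e_\lambda\|_{L^2(\Sigma)}\le C\lambda^{1/2}(\log\lambda)^{1/2}.
\end{equation}
Chen and Sogge \cite{CS} removed the logarithm for geodesics when $n=3$. Wang and Zhang \cite{WZ1} removed it for totally geodesic $\Sigma$, and for curves of nonvanishing geodesic curvature when $n=3$. They recently showed \cite{WZ2} that it can be removed when $(M,g)$ and a closed $\Sigma$ are real analytic. For smooth $\Sigma$ they proved the bound $o(\lambda^{1/2}(\log\lambda)^{1/2})$, and showed that this is optimal in general. All these upper bounds are proved for spectral windows of unit width.

In nonpositive curvature, Chen \cite{Ch} gained $(\log\lambda)^{-1/2}$ for every $p>2$; see also \cite{ZZ}. The endpoint is harder. For a geodesic segment $\gamma$ in a 3-manifold of constant negative curvature, Chen and Sogge \cite{CS} obtained $o(\lambda^{1/2})$, Blair \cite{Bl} gained $(\log\lambda)^{-1/2+\epsilon}$, and C.~Zhang \cite{Z1} proved
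\begin{equation}\label{zhang}
\|e_\lambda\|_{L^2(\gamma)}\le C\lambda^{1/2}(\log\lambda)^{-1/2}.
\end{equation}
These endpoint results are confined to geodesics, to dimension three and to constant curvature.

Our purpose is to remove each of these restrictions. Since the unit-window bound depends delicately on $\Sigma$, we compare narrow windows with unit windows directly. Let $\Sigma$ be a smooth embedded submanifold of codimension two, not necessarily closed. Fix a real $0\ne\beta\in C_c^\infty(\Sigma)$ and put
\[
Ru=\beta u|_\Sigma,\qquad N(\lambda,\delta)=\|R\mathbf 1_{[\lambda,\lambda+\delta]}(P)\|^2_{L^2(M)\to L^2(\Sigma)},\qquad N^*(\lambda)=\sup_{|\mu-\lambda|\le\sqrt\lambda}N(\mu,1).
\]
For large $\lambda$ we have $c\lambda\le N^*(\lambda)\le C\lambda\log\lambda$, by testing on zonal functions and by \cite{BGT}. We say that $\Sigma$ has \emph{finite type} if no geodesic has contact of infinite order with it.

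\begin{theorem}\label{main}
Assume one of the following.
\begin{itemize}
\item[(A)] $n=3$ and $M$ has no conjugate points.
\item[(B)] $M$ is locally symmetric, with nonpositive sectional curvature.
\item[(C)] $M$ has nonpositive sectional curvature, and $\Sigma$ is an open piece of a complete, immersed, totally geodesic submanifold.
\end{itemize}
Then for $\lambda\gg1$ and $1/\log\lambda\le\delta\le1$,
\begin{equation}\label{m1}
N(\lambda,\delta)\le C\delta\big(N^*(\lambda)+\lambda\log(2/\delta)\big).
\end{equation}
If moreover $M$ has negative sectional curvature, or $\Sigma$ has finite type, then
\begin{equation}\label{m2}
N(\lambda,\delta)\le C\delta N^*(\lambda).
\end{equation}
\end{theorem}

The bound \eqref{m2} is optimal for each individual $\Sigma$. Indeed, $N$ is subadditive in the window, so $\sup_{|\mu-\lambda|\le\sqrt\lambda+1}N(\mu,\delta)\ge\frac12\delta N^*(\lambda)$. Inserting the unit-window bounds of \cite{WZ1,WZ2} gives the following. For (i), note that a small piece of $\Sigma$ always lies in a closed submanifold.

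\begin{corollary}\label{cor}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. Let $u$ be $L^2$-normalized with spectrum in $[\lambda,\lambda+1/\log\lambda]$, for instance $u=e_\lambda$.
\begin{itemize}
\item[(i)] For every smooth $\Sigma$, $\|Ru\|_2=o(\lambda^{1/2})$.
\item[(ii)] $\|Ru\|_2\le C\lambda^{1/2}(\log\lambda)^{-1/2}$ if $M$ is negatively curved and $\Sigma$ is totally geodesic; if $M$ is negatively curved, $\Sigma$ is closed and both are real analytic; or if $n=3$ and $\Sigma$ has nonvanishing geodesic curvature.
\item[(iii)] In case {\rm(C)}, $\|Ru\|_2\le C\lambda^{1/2}(\log\log\lambda/\log\lambda)^{1/2}$.
\end{itemize}
\end{corollary}

Part (ii) contains \eqref{zhang}. The double logarithm in (iii) cannot be removed.

\begin{theorem}\label{sharp}
For every $n\ge4$ there are $M,\Sigma,\beta$ satisfying both {\rm(B)} and {\rm(C)} such that
\[
\limsup_{\lambda\to\infty}\frac{\log\lambda}{\lambda\log\log\lambda}\,N(\lambda,1/\log\lambda)>0 .
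\]
\end{theorem}

We split the geodesics meeting $\Sigma$ into transversal and nearly tangent ones. Transversal geodesics are sorted into good and bad, as in the geodesic beam method of Canzani and Galkowski \cite{CG}. The point here is that, without conjugate points, a geodesic has only boundedly many good crossings. Nearly tangent geodesics are grouped into almost orthogonal tubes, as in Blair and Sogge \cite{BS}, and $\Sigma$ is cut into slices, as in \cite{WZ2}. We then divide the slices into boundedly many classes on which the phase is nondegenerate. A related use of Jacobi determinants without curvature assumptions appears in \cite{Z2}. Theorem \ref{sharp} rests on Montgomery-Smith's random walk counterexample to the endpoint Strichartz estimate \cite{MS}. That example also inspired the local constructions in \cite{WZ2}; here the walk is realized by holonomy.

\begin{remark}
We have not proved \eqref{m1} for an arbitrary $\Sigma$ in an arbitrary nonpositively curved manifold of dimension $n\ge4$. Apart from the absence of conjugate points, hypotheses (A)--(C) are used only in Lemma \ref{colour}. We also do not know whether the term $\log(2/\delta)$ is needed when $n=3$. Theorem \ref{sharp} concerns spectral windows, not individual eigenfunctions.
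\end{remark}

\section{Preliminaries}
We first localize. After scaling $g$ we may assume that the injectivity radius exceeds $100$. This changes window widths by a fixed factor, which is harmless since we only use $N(\mu,1)$ for $|\mu-\lambda|\le\lambda^{1/4}$. By a partition of unity we may assume that $\beta$ is supported in a small convex ball $\Omega$, of diameter less than $1/10$. We keep $N^*=N^*(\lambda)$ for the original $\beta$. Use Fermi coordinates $x=(x',x'')\in\R^{n-2}\times\R^2$, so that $\Sigma\cap\Omega=\{x''=0\}$. On $\Sigma$ we have $|\xi|^2=|\xi'|^2+|\xi''|^2$, where $|\xi'|$ is the induced norm and $|\xi''|$ is the Euclidean norm. Let $K\subset\Sigma\cap\Omega$ be a compact neighborhood of $\supp\beta$ in $\Sigma$.

Fix a real $\chi\in\mathcal S(\R)$ with $\chi\ge1$ on $[0,1]$ and $\supp\hat\chi\subset[-\frac12,\frac12]$. Put $\chi_\lambda=\chi(P-\lambda)$ and $U(t)=e^{-itP}$. Summing over unit windows, and using \cite{BGT} for the distant ones, gives
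\begin{equation}\label{loc}
\|R\chi_\lambda\|^2\le CN^*.
\end{equation}
Let $T$ be an integer with $1\le T\le c_0\log\lambda$, where $c_0$ is small. Put $Q=N^*$ if $M$ is negatively curved or $\Sigma$ has finite type, and $Q=N^*+\lambda\log2T$ otherwise. We shall prove
\begin{equation}\label{goal}
\sum_{k=1}^T\|R\chi_\lambda U(k)u\|^2\le CQ\|u\|^2 .
\end{equation}
This implies Theorem \ref{main}. The case $\delta\ge c_0$ is trivial, so let $\delta<c_0$ and $T=\lfloor c_0/\delta\rfloor$. On $[\lambda,\lambda+\delta]$ the function $T^{-1}\sum_ke^{-ik(\mu-\lambda)}\chi(\mu-\lambda)$ of $\mu$ has real part at least $\cos1>\frac12$. Hence any $v$ with spectrum in this window equals $T^{-1}\sum_ke^{ik\lambda}\chi_\lambda U(k)u$ with $\|u\|\le2\|v\|$. By Cauchy--Schwarz and \eqref{goal}, $\|Rv\|^2\le CQT^{-1}\|v\|^2$.

We use the scales
\[
h=\lambda^{-1},\qquad\theta=h^{1/(1000n)},\qquad\sigma=\theta^{50},\qquad\rho=\theta^{1/2},\qquad r=\theta^{1/3}.
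\]
Only finitely many factors $e^{CT}$ occur below, and we choose $c_0$ so that each is at most $\theta^{-1/100}$. The Hamilton flow $\varphi_t$ of $|\xi|$ satisfies $|\partial^\alpha\varphi_t|\le C_\alpha e^{C|\alpha||t|}$ near $S^*M$.

Our symbols are compactly supported and satisfy $|\partial^\alpha a|\le C_\alpha h^{-|\alpha|/4}$. A \emph{cutoff at scale $s$} satisfies $0\le a\le1$ and $|\partial^\alpha a|\le C_\alpha s^{-|\alpha|}$. In coordinates $\Op$ is the left semiclassical quantization. We use three standard facts \cite[Chapters 4, 11, 14]{Zw}, \cite[Section 3]{DG}.

(P1) $\Op(a)^*\Op(b)=\Op(\bar ab)+O(h^{1/2})$ and $\|\Op(a)\|\le C\sup|a|+O(h^{1/4})$ on $L^2$. Thus a uniform family of at most $h^{-1/5}$ symbols with $\sum|a_j|^2\le C$ satisfies
\[
\sum\|\Op(a_j)u\|^2\le C\|u\|^2,\qquad\Big\|\sum\Op(a_j)u_j\Big\|^2\le C\sum\|u_j\|^2 .
\]

(P2) If $a$ is a cutoff at a scale $\ge h^{1/8}$ supported near $S^*M$, and $|t|\le T$, then $a\circ\varphi_t$ is a symbol in our class and $U(-t)\Op(a)U(t)=\Op(a\circ\varphi_t)+O(h^{1/2})$.

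(P3) The usual wave front set rules hold with errors $O(h^\infty)$, provided that sets are thickened by $O(h^{1/4})$ at each step. Thus $\Op(a)$ microlocalizes to $\supp a$. The operator $\chi_\lambda$ microlocalizes to $S^*M$ and moves points along the flow for time at most $\frac12$. Restriction to a submanifold $H$ acts by the projection $T^*_HM\to T^*H$, and its adjoint acts by taking the preimage.

Next let $M$ have no conjugate points, and let $\gamma$ be a unit speed geodesic with a parallel orthonormal frame of $\dot\gamma^\perp$. Let $A(t,s)$ be the matrix solution of the Jacobi equation in $t$ with $A(s,s)=0$ and $\partial_tA(s,s)=I$. The Riccati bound of Green and Eberlein \cite{Eb} says that $\|\partial_tA\,A^{-1}\|\le C$ for $t-s\ge1$. With compactness at $t-s=1$, it gives $\|A(t,s)^{\pm1}\|\le e^{C(t-s)}$ for $t-s\ge1$. Put $Y(t)=A(t,-3)$ and $G(t)=\int_0^t(Y^{\top}Y)^{-1}$. Reduction of order gives
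\begin{equation}\label{red}
A(t,s)=Y(t)\big(G(t)-G(s)\big)Y(s)^\top,\qquad s,t\ge-2 .
\end{equation}
On the universal cover, let $d$ be the distance and put $\Theta(\gamma(t),\gamma(s))=\det A(t,s)$ for $t>s$. For vectors $X$ at $\gamma(t)$ and $X'$ at $\gamma(s)$, the mixed Hessian of $d$ is
\begin{equation}\label{hess}
\partial_X\partial_{X'}d=-\langle A(t,s)^{-1}X^\perp,X'^\perp\rangle .
\end{equation}

Finally we recall the Hadamard parametrix \cite{Be,Bo}, \cite[Appendix B]{Ke}. Let $\Gamma$ be the deck group and identify $\Omega$ with one of its lifts. For $10\le j\le T$ and $x,y\in\Omega$,
\begin{equation}\label{par}
(\chi_\lambda^2U(j))(x,y)=\lambda^{\frac{n-1}2}\sum_{\alpha\in\Gamma}e^{i\lambda d(x,\alpha y)}a_j(x,\alpha y)+O(e^{CT}).
\end{equation}
Here $a_j$ is supported where $|d-j|\le1$, so there are $O(e^{CT})$ terms, and $|a_j|\le C\Theta^{-1/2}$. Derivatives of $a_j$, $d$ and $\Theta$ of any fixed order are $O(e^{CT})$ for $1\le d\le T+5$.

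\section{Proof of the main theorem}
Choose cutoffs $b^{\rm tr}$ and $b^{\tan}$ on $T^*\Sigma$ at scale $\theta^2$, supported over a fixed compact subset $K_0$ of the interior of $K$, with
\[
\supp b^{\rm tr}\subset\{1-|\xi'|^2\ge\theta^2\},\qquad\supp b^{\tan}\subset\{|1-|\xi'|^2|\le2\theta^2\},
\]
and with sum $1$ where $x'$ is near $\supp\beta$ and $|\xi'|^2\le1+\theta^2$. Let $B^{\rm tr}$ and $B^{\tan}$ be their quantizations. By (P3), $R\chi_\lambda=(B^{\rm tr}+B^{\tan})R\chi_\lambda+O(h^\infty)$. So \eqref{goal} follows from the next two propositions, the second being in dual form.

\begin{proposition}\label{tr}
If $M$ has no conjugate points, then
\[
\sum_{k=1}^T\|B^{\rm tr}R\chi_\lambda U(k)u\|^2\le CN^*\|u\|^2.
\]
\end{proposition}

\begin{proposition}\label{tan}
Under {\rm(A)}, {\rm(B)} or {\rm(C)},
\[
\Big\|\sum_{k=1}^TU(-k)\chi_\lambda R^*(B^{\tan})^*f_k\Big\|^2\le CQ\sum_{k=1}^T\|f_k\|^2.
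\]
\end{proposition}

Each rests on a geometric lemma, proved in Section 4.

\subsection{The transversal part}
For $z=(x',0,\xi',\xi'')\in S^*M$, let $z_\phi$ be obtained by rotating $\xi''$ through the angle $\phi$. Whenever $\varphi_tz_\phi$ lies over $\Omega$, put
\[
F_z(t,\phi)=x''(\varphi_tz_\phi)\in\R^2 .
\]
Let $\mathcal C$ be the set of such $z$ with $x'\in K$ and $|\xi''|\ge\theta/2$. Call $z\in\mathcal C$ \emph{bad} if for some $|t|\le T+1$ the base point of $\varphi_tz$ is within $\sigma^{1/2}$ of $K$ and $|\det dF_z(t,0)|\ge\theta^3$. Let $\mathcal G$ be the set of remaining points of $\mathcal C$, and let $\mathcal G'=\bigcup_{|t|\le1}\varphi_t\mathcal G$.

\begin{lemma}\label{good}
Suppose that $M$ has no conjugate points.
\begin{itemize}
\item[(i)] For each $z\in S^*M$ over $\Sigma\cap\Omega$, the angles $\phi$ for which $z_\phi$ is within $\sigma$ of a bad point form a set of measure $O(\theta^{12})$.
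\item[(ii)] For each $w\in T^*M\setminus0$, there are at most $3n$ integers $1\le k\le T$ for which $\varphi_kw$ is within $2\sigma$ of $\mathcal G'$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{tr}]
Let $a$ be a cutoff at scale $\sigma$, equal to $1$ within $\sigma$ of $\mathcal G'$ and supported within $2\sigma$ of it. By Lemma \ref{good}(ii), $\sum_k|a\circ\varphi_k|^2\le3n$. So \eqref{loc}, (P2) and (P1) give
\[
\sum_k\|B^{\rm tr}R\chi_\lambda\Op(a)U(k)u\|^2\le CN^*\|u\|^2 .
\]
As $T\theta^6\le1$ and $N^*\ge c\lambda$, it remains to show that
\begin{equation}\label{badest}
\|B^{\rm tr}Rv\|^2\le C\lambda\theta^6\|u\|^2,\qquad v=\chi_\lambda(1-\Op(a))u .
\end{equation}
Note that $\|v\|\le C\|u\|$ and $\|(h^2\Delta_g+1)v\|\le Ch\|u\|$. By (P3), $v$ is microlocalized on the part of $S^*M$ at distance at least $c\sigma$ from $\mathcal G$.

Let $\mathcal C_0\subset\mathcal C$ be the set where $x'\in K_0$ and $|\xi''|\ge\theta$. Choose cutoffs $c_1,\dots,c_4$ at scale $\theta^3$, supported within $\theta^3$ of $\mathcal C_0$, with sum $1$ within $\theta^3/2$ of it. We arrange that one of $\pm\xi_{n-1},\pm\xi_n$ is at least $\theta/2$ on each support. By (P3), $B^{\rm tr}Rv=\sum B^{\rm tr}R\Op(c_i)v+O(h^\infty)$. By symmetry it suffices to bound $Rw$, where $w=\Op(c_1)v$ and $\xi_n\ge\theta/2$ on $\supp c_1$.

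We first restrict to $x_n=0$. Write $\bar\xi=(\xi',\xi_{n-1})$. On $\supp c_1$ we have $\partial_{\xi_n}|\xi|^2\ge\theta/2$ and $|\xi|^2-1=O(\theta^3)$. Factoring the quadratic $|\xi|^2-1$ in $\xi_n$ therefore gives
\[
(\xi_n-\tau(x,\bar\xi))\,c_1=a_1\,(|\xi|^2-1),
\]
where $\tau$ is real, and the derivatives of order $j$ of $\tau$ and $\theta a_1$ are $O(\theta^{-3j})$. Let $\tau^w$ be the Weyl quantization of $\tau$ in the first $n-1$ variables. The symbol calculus gives $\|(hD_n-\tau^w)w\|\le Ch\theta^{-6}\|u\|$. Since $\tau^w$ is self-adjoint and $w$ has compact support, integrating $\partial_{x_n}\|w(\cdot,x_n)\|^2$ shows that $W=w|_{x_n=0}$ satisfies
\begin{equation}\label{trace}
\|W\|^2\le2h^{-1}\|w\|\,\|(hD_n-\tau^w)w\|\le C\theta^{-6}\|u\|^2 .
\end{equation}

We next restrict to $x_{n-1}=0$. Let $X$ be the image under $z\mapsto(x',\bar\xi)$ of the bad points with $\xi_n\ge\theta/3$. Let $a_2(x',\bar\xi)$ be a cutoff at scale $\theta^2\sigma$, equal to $1$ within $\theta^2\sigma$ of $X$ and supported within $2\theta^2\sigma$ of it. Over $\Sigma$, the function $w$ is microlocalized on such bad points. Hence
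\[
Rw=\beta EW+O(h^\infty),\qquad EW=\big(a_2(x',h\bar D)W\big)\big|_{x_{n-1}=0}.
\]
If $(x',\bar\xi)\in\supp a_2$, its lift to $S^*M$ over $\Sigma$ with $\xi_n>0$ is within $C\theta\sigma\le\sigma$ of a bad point. So Lemma \ref{good}(i) gives $\int a_2^2\,d\xi_{n-1}\le C\theta^{12}$. By Plancherel's theorem in $x_{n-1}$,
\[
EE^*=\frac1{2\pi h}\int a_2(x',hD',\xi_{n-1})\,a_2(x',hD',\xi_{n-1})^*\,d\xi_{n-1}.
\]
Thus $\|E\|^2\le C\lambda(\theta^{12}+h^{1/4})$ by (P1). With \eqref{trace} this proves \eqref{badest}.
\end{proof}

\subsection{The tangential part}
Put $\iota(x',\xi')=(x',0,\xi'/|\xi'|,0)\in S^*M$. Split $b^{\tan}$ into finitely many pieces according to the direction of $\xi'$, and let $b$ be one of them. Since $\Omega$ is small, we may relabel $x'$ so that geodesics passing near $\iota(\supp b)$ satisfy $\dot x_1\ge c>0$ while they cross $\Omega$.

Choose $\rho$-nets $\{z_\nu\}$ in finitely many local sections of the flow, and put
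\[
\mathcal T_\nu(t_0,s)=\bigcup_{|t|\le t_0}\varphi_tB(z_\nu,s)\subset S^*M.
\]
This gives $O(\rho^{2-2n})$ cutoffs $q_\nu$ at scale $\rho$ with $\sum q_\nu^2=1$ on $S^*M$ and $\supp q_\nu\subset\mathcal T_\nu(1,\rho)$. For each fixed $C$, the tubes $\mathcal T_\nu(2,C\rho)$ have bounded overlap. Let $\tilde b$ be a fixed cutoff equal to $1$ on $\supp b$ and supported where $|\xi'|\approx1$. Set
\[
q_{k,\nu}=\tilde b\cdot(q_\nu\circ\varphi_{-k}\circ\iota),\qquad B_{k,\nu}=\Op(bq_{k,\nu}),\qquad f_{k,\nu}=\Op(q_{k,\nu})f_k .
\]
By (P1), $\sum_\nu\|f_{k,\nu}\|^2\le C\|f_k\|^2$ and $\Op(b)^*f_k=\sum_\nu B_{k,\nu}^*f_{k,\nu}+O(h^{1/4})\|f_k\|$. So we must bound $\sum_\nu w_\nu$, where
\[
w_\nu=\sum_kU(-k)\chi_\lambda R^*B_{k,\nu}^*f_{k,\nu}.
\]
A unit covector over $\Sigma$ that projects into $\supp b$ has $|\xi''|\le2\theta$. Hence $\chi_\lambda R^*B_{k,\nu}^*$ is microlocalized within $C\theta$ of $\varphi_k\mathcal T_\nu(\frac32,\rho)$. Let $\tilde q_\nu$ be a cutoff at scale $\rho$, equal to $1$ within $\rho$ of $\mathcal T_\nu(2,\rho)$ and supported within $2\rho$ of it. Since $e^{CT}\theta\ll\rho$, (P2) and (P3) give
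\[
\|w_\nu-\Op(\tilde q_\nu)w_\nu\|\le Ch^{1/2}\sqrt{N^*}\sum_k\|f_{k,\nu}\|.
\]
These errors are negligible after summation in $\nu$. By (P1) and bounded overlap, Proposition \ref{tan} is reduced to
\begin{equation}\label{tube}
\|w_\nu\|^2\le CQ\sum_k\|f_{k,\nu}\|^2 .
\end{equation}

Fix $\nu$ and drop it from $B_{k,\nu}$, $q_{k,\nu}$ and $f_{k,\nu}$. Let $\gamma$ be the geodesic of $z_\nu$. We may restrict $k$ to one residue class modulo $10$, and to those $k$ with $B_k\ne0$. Every point of $\iota(\supp bq_k)$ is within $r$ of $\varphi_tz_\nu$ for some $|t-k|\le1$. The set
\[
I_k=\{t\in[k-2,k+2]:\gamma(t)\in\Omega\}
\]
is an interval, on which $\dot x_1\ge c$. For $t\in I_k$, let $V(t)$ be the $(n-1)\times(n-3)$ matrix whose columns are the components of $\partial_{x_2},\dots,\partial_{x_{n-2}}$ normal to $\dot\gamma(t)$. Its singular values are comparable to $1$. For $t\in I_k$, $s\in I_l$ and $l<k$, define
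\[
H(t,s)=V(s)^\top A(t,s)^{-1}V(t),\qquad D(t,s)=\det A(t,s)\,|\det H(t,s)| .
\]
When $n=3$ this means $D=\det A$.

\begin{lemma}\label{colour}
Assume {\rm(A)}, {\rm(B)} or {\rm(C)}. There are a partition of $\bigcup I_k$ into boundedly many Borel sets and a symmetric nonnegative matrix $(m_{kl})$ such that
\[
D(t,s)^{-1/2}\le m_{kl}
\]
whenever $l<k$, and $t\in I_k$, $s\in I_l$ lie in the same set. The norm of $(m_{kl})$ on $\ell^2$ is $O(\log2T)$. It is $O(1)$ if $M$ is negatively curved.
\end{lemma}

\begin{proof}[Proof of \eqref{tube}]
For each $k$ use coordinates $(t,y)$ on $\Sigma$, where $t\in I_k$ is defined by $x_1=x_1(\gamma(t))$ and $y=(x_2,\dots,x_{n-2})$. Let $y(t)$ denote the corresponding coordinates of $\gamma(t)$. We may assume that every $f_k$ is supported where $t\in E$, for a single set $E$ of the partition. Put $g_k=B_k^*f_k$. Up to $O(h^\infty)$, $g_k$ is supported where
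\begin{equation}\label{suppg}
|y-y(t)|\le Cr,\qquad t\in I_k':=\{t\in I_k:\ \operatorname{dist}(t,E)\le Cr,\ \operatorname{dist}(\gamma(t),K)\le Cr\}.
\end{equation}
Since $D$ is $e^{CT}$-Lipschitz and $m_{kl}\le C\log2T$, we have $D^{-1/2}\le2m_{kl}$ on $I_k'\times I_l'$. In particular $\|H^{\pm1}\|\le e^{CT}$ there.

We have
\[
\|w_\nu\|^2=\sum_{k,l}\langle R\chi_\lambda^2U(k-l)R^*g_l,g_k\rangle .
\]
By \eqref{loc}, the terms with $k=l$ contribute at most $CN^*\sum\|f_k\|^2$. Let $k>l$ and insert \eqref{par}, whose remainder is harmless. Move $B_k^*$ across the inner product, so that $B_k$ acts on $e^{i\lambda d(x,\alpha x_*)}$ as a function of $x'$, with $x_*\in\Omega$. By nonstationary phase, the term $\alpha$ is negligible unless some geodesic from $\alpha\Omega$, of length within $1$ of $k-l$, arrives with a covector within $C\theta$ of $\iota(\supp bq_k)$. Such a geodesic stays within $r$ of the lift of $\gamma$ that crosses $\Omega$ during $I_k$. It therefore starts near a point of that lift with parameter in $[l-2,l+2]$. As the injectivity radius is large, just one $\alpha$ survives: the one for which the lift crosses $\alpha\Omega$ during $I_l$.

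Fix $t\in I_k'$ and $s\in I_l'$, and consider this term as an operator between the two slices, with variables $y$ and $y_*$. We claim that its norm on functions supported as in \eqref{suppg} is at most
\begin{equation}\label{slice}
C\lambda D(t,s)^{-1/2}.
\end{equation}
For $n=3$ this is the bound on $a_j$. For $n\ge4$ put $r_1=\theta^{1/4}$ and substitute
\[
y=y(t)+r_1Z,\qquad y_*=y(s)-r_1(H^\top)^{-1}Z_* .
\]
Since $re^{CT}\ll r_1$, the supports lie in $|Z|,|Z_*|\le1$. On $|Z|,|Z_*|\le2$, the points concerned are within $r_1e^{CT}$ of $\gamma(t)$ and $\gamma(s)$. By \eqref{hess}, the mixed Hessian of $r_1^{-2}d$ in $(Z,Z_*)$ is $I+O(r_1e^{CT})$ in any fixed $C^j$ norm. The amplitude is $O((\det A(t,s))^{-1/2})$ in the same norm. H\"ormander's nondegenerate $L^2$ estimate \cite{Ho}, with large parameter $\lambda r_1^2$, thus applies with a uniform constant. Including the Jacobians, the norm is at most
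\[
C\lambda^{\frac{n-1}2}(\det A)^{-1/2}(\lambda r_1^2)^{-\frac{n-3}2}r_1^{n-3}|\det H|^{-1/2},
\]
which is \eqref{slice}.

Integrating in $t$ and $s$, we obtain
\[
|\langle R\chi_\lambda^2U(k-l)R^*g_l,g_k\rangle|\le C\big(\lambda m_{kl}|I_k'|^{1/2}|I_l'|^{1/2}+e^{CT}\big)\|f_k\|\|f_l\| .
\]
Lemma \ref{colour} now gives \eqref{tube}, except for the improvement in the case of finite type. In that case compactness gives an integer $m$ such that $\sum_{j\le m}|\partial_t^jx''(\gamma(t))|\ge c$ whenever $\gamma(t)$ is near $K$. The one-dimensional sublevel set estimate yields $|I_k'|\le Cr^{1/m}$, and this factor absorbs $\log2T$.
\end{proof}

Theorem \ref{main} now follows from the two lemmas.

\section{Proof of the Lemmas}
\begin{proof}[Proof of Lemma \ref{good}]
(i) If $z_\phi$ is within $\sigma$ of a bad point, then for some $|t|\le T+1$ the base point of $\varphi_tz_\phi$ is within $2\sigma^{1/2}$ of $K$, and
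\begin{equation}\label{badpt}
|F_z(t,\phi)|\le C\sigma^{1/2},\qquad|\det dF_z(t,\phi)|\ge\theta^3/2 .
\end{equation}
Cover $[-T-1,T+1]\times S^1$ by $O(T\theta^{-8})$ squares of side $\theta^4$. Suppose that a square contains such a point. Then $F_z$ is defined on the square, and its first and second derivatives are $O(e^{CT})$. The least singular value of $dF_z$ at the point is at least $\theta^3e^{-CT}$, while $dF_z$ varies by at most $\theta^4e^{CT}$. Hence $|F_z(p)-F_z(p')|\ge\theta^4|p-p'|$ on the square. Its points satisfying \eqref{badpt} thus form a set of diameter $O(\sigma^{1/2}\theta^{-4})$. The total measure in $\phi$ is $O(T\theta^{-12}\sigma^{1/2})=O(\theta^{12})$.

(ii) We first prove a statement about Jacobi fields along any geodesic. Let $t_1<\dots<t_n$ lie in $[0,T+1]$, with gaps at least $1$, and let $v_1,\dots,v_n\in\R^{n-1}$ be unit vectors. Then
\begin{equation}\label{clique}
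\max_{i<j}|\langle A(t_j,t_i)v_i,v_j\rangle|\ge e^{-CT}.
\end{equation}
Indeed, the $n$ vectors $\eta_i=Y(t_i)^\top v_i$ in $\R^{n-1}$ satisfy a relation $\sum c_i\eta_i=0$ with $\max|c_i|=1$. Put $S(t)=\sum_{t_i<t}c_i\eta_i$, so that $\sum_{t_j>t}c_j\eta_j=-S(t)$ for almost every $t$. By \eqref{red},
\[
\sum_{i<j}c_ic_j\langle A(t_j,t_i)v_i,v_j\rangle=\sum_{i<j}c_ic_j\int_{t_i}^{t_j}\langle G'\eta_i,\eta_j\rangle\,dt=-\int_{t_1}^{t_n}\langle G'S,S\rangle\,dt .
\]
The step function $S$ vanishes outside $[t_1,t_n]$ and has a jump of size at least $e^{-CT}$. So $|S|\ge\frac12e^{-CT}$ on some interval $(t_i,t_{i+1})$. Since $G'\ge e^{-CT}I$, this proves \eqref{clique}.

Now suppose that (ii) fails. Replace $w$ by $w/|w|$ and select $n$ of the integers $k$ with gaps at least $3$. We obtain times $t_i$ as above and points $z_i\in\mathcal G$ within $C\sigma$ of $\varphi_{t_i}w$. For $z\in\mathcal C$, let $\mathbf n(z)$ be the unit vector obtained by rotating $\xi''/|\xi''|$ through a right angle. It is normal both to $\Sigma$ and to the geodesic of $z$. Let $v_i$ be a unit normal to the geodesic of $w$ at time $t_i$, within $C\sigma$ of $\mathbf n(z_i)$.

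The variation in $\phi$ of the geodesic of $z_\phi$ is the Jacobi field that vanishes at time $0$ and has initial derivative $|\xi''|\mathbf n(z)$. Also $\dot x''=\xi''$ over $\Sigma$. For $i<j$, the point $\varphi_{t_j-t_i}z_i$ is within $e^{CT}\sigma\le\sigma^{1/2}$ of $z_j$. It follows that
\[
|\det dF_{z_i}(t_j-t_i,0)|=|\xi''(z_i)|\,|\xi''(z_j)|\,|\langle A(t_j,t_i)v_i,v_j\rangle|+O(e^{CT}\sigma).
\]
By \eqref{clique}, this is at least $\theta^3$ for some $i<j$. Then $z_i$ is bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{colour}]
In nonpositive curvature, Rauch's theorem gives $|A(t,s)v|\ge\ell(t-s)|v|$ with $\ell(\tau)=\tau$. In negative curvature we may take $\ell(\tau)=\kappa^{-1}\sinh\kappa\tau$ for some $\kappa>0$. So in these cases it suffices to arrange that
\begin{equation}\label{Dlow}
D(t,s)\ge c\,\ell(t-s)^2 ,
\end{equation}
since we may then take $m_{kl}=C/|k-l|$ or $m_{kl}=Ce^{-\kappa|k-l|}$ for $k\ne l$.

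\smallskip
\noindent\textbf{Case (A).} No partition is needed, as $D=\det A$. In negative curvature \eqref{Dlow} is immediate. In general put $\omega=1/\det Y=(\det G')^{1/2}$. Minkowski's determinant inequality for positive $2\times2$ matrices gives $\det(G(t)-G(s))^{1/2}\ge\int_s^t\omega$. By \eqref{red},
\[
D(t,s)^{-1/2}\le\mathcal K(t,s):=\frac{\sqrt{\omega(t)\omega(s)}}{\int_s^t\omega}.
\]
The Riccati bound gives $|\omega'|\le C\omega$. So for $k-l\ge10$, all values of $\mathcal K$ on $[k-2,k+2]\times[l-2,l+2]$ are comparable, and we may take $m_{kl}=C\int_k^{k+1}\int_l^{l+1}\mathcal K\,ds\,dt$.

Let $t$ and $s$ range over the right and left halves of a dyadic interval with midpoint $t_0$. The change of variable $t\mapsto|\int_{t_0}^t\omega|$ makes this block of $\mathcal K$ unitarily equivalent to a truncation of Hilbert's kernel $1/(x+y)$. Its norm is therefore at most $\pi$. Blocks of a given length act on disjoint intervals, and $O(\log2T)$ lengths cover all the pairs $l<k$. Hence $(m_{kl})$ has norm $O(\log2T)$.

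\smallskip
\noindent\textbf{Case (B).} The curvature operator is parallel along $\gamma$. In a suitable frame, $A(t,s)$ is therefore diagonal for all $t>s$, with entries $A_i\ge\ell(t-s)$. For $J\subset\{1,\dots,n-1\}$ with $|J|=n-3$, let $V_J$ be the corresponding minor of $V$. By the Cauchy--Binet formula,
\[
\det A\,\det H=\sum_JV_J(s)V_J(t)\prod_{i\notin J}A_i .
\]
Partition the times according to the signs of all the $V_J$ and a choice of $J$ maximizing $|V_J|$. If $s$ and $t$ lie in the same set, every term is nonnegative and one of them is at least $c\,\ell(t-s)^2$. This is \eqref{Dlow}.

\smallskip
\noindent\textbf{Case (C).} The matrices $V(t)$ range over a compact set of matrices of full rank. So we can partition the times into boundedly many sets on which $|\det(V(s)^\top V(t))|\ge c$.

Fix $t\in I_k$. Since $B_k\ne0$ and $\Sigma$ is totally geodesic, there is a geodesic $\gamma_1$, tangent to $\Sigma$, whose position and velocity at time $t$ are within $Cr$ of those of $\gamma$. It stays for all time in the complete totally geodesic submanifold containing $\Sigma$. The tangent and normal spaces of that submanifold are parallel along $\gamma_1$ and invariant under the curvature operator. Let $A_1$ and $V_1$ be the analogues of $A(t,s)$ and $V(t)$ for $\gamma_1$, in a parallel frame close to that of $\gamma$. Then $A_1$ preserves the range $\mathcal V$ of $V_1$ and the 2-plane $\mathcal V^\perp$. Hence
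\[
\det A_1\,\det(V(s)^\top A_1^{-1}V_1)=\det(V(s)^\top V_1)\,\det(A_1|_{\mathcal V^\perp}).
\]
The right side has modulus at least $c\,\ell(t-s)^2$. The left side differs from $\det A\det H$ by $O(re^{CT})$. This proves \eqref{Dlow}.
\end{proof}

\section{Sharpness of the double logarithm}
We now prove Theorem \ref{sharp}; the letters $h,\theta,\sigma,\rho,r,T$ no longer have their earlier meanings. It suffices to treat $n=4$, since we may multiply both $M$ and $\Sigma$ by a flat torus. The next lemma is a lattice version of the example in \cite{MS}.

\begin{lemma}\label{walk}
For each large integer $k$ there are points $Y_0=0,Y_1,\dots,Y_k\in\Z^2$ with increments in $\{\pm1\}^2$, and a solution $w(s,y)$ of $2i\partial_sw+\Delta_yw=0$ on $\R\times\R^2$ with frequencies in the unit disc, such that $\|w(s,\cdot)\|_2\le C$ and
\[
\int_0^k|w(s,Y_{\lfloor s\rfloor})|^2\,ds\ge c\log k .
\]
For $|s|\le2k$ and every $m$, each derivative of $w$ is $O(k^{C_m}(1+|y|)^{-m})$.
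\end{lemma}

\begin{proof}
Let $\psi$ be a smooth cutoff supported in the unit disc and equal to $1$ near $0$. Put
\[
f(\xi)=\psi(\xi)\int_0^ke^{is|\xi|^2/2-iY_{\lfloor s\rfloor}\cdot\xi}\,ds,
\]
and choose the increments independently and uniformly. With $z=e^{i|\xi|^2/2}\cos\xi_1\cos\xi_2$,
\[
\mathbb E\Big|\sum_{j=0}^{k-1}e^{ij|\xi|^2/2-iY_j\cdot\xi}\Big|^2=k\frac{1-|z|^2}{|1-z|^2}-2\operatorname{Re}\frac{z(1-z^k)}{(1-z)^2}.
\]
Near $\xi=0$, both $1-|z|^2$ and $|1-z|$ are comparable to $|\xi|^2$. So the expectation is at least $ck|\xi|^{-2}$ for $Ck^{-1/2}\le|\xi|\le c$. Hence $\|f\|_2^2\ge ck\log k$ for some path. For this path let
\[
w(s,y)=\|f\|_2^{-1}\int e^{iy\cdot\xi-is|\xi|^2/2}\psi(\xi)f(\xi)\,d\xi .
\]
Then $\int_0^kw(s,Y_{\lfloor s\rfloor})\,ds=\|f\|_2$, and Cauchy--Schwarz gives the lower bound. The decay follows by integration by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
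\emph{The manifold.} Let $\Gamma\backslash\mathbb H^2$ be a closed orientable hyperbolic surface of genus two, and let $\tau:\Gamma\to\Z^2$ be a surjective homomorphism. Let $a\in\Gamma$ represent a separating simple closed geodesic of length $\ell$, so that $\tau(a)=0$. Denote its axis by $\mathcal A$. For $\alpha\in\R$ put
\[
M=\Gamma\backslash(\mathbb H^2\times\R^2/\Z^2),\qquad\gamma\cdot(z,y)=(\gamma z,\,y+\alpha\tau(\gamma)).
\]
Let $\mathcal U$ be the $\epsilon_0$-neighborhood of $\mathcal A$, with $\epsilon_0$ small, and let $\Sigma$ be the image of $\mathcal U\times\{0\}$. This is an embedded annulus, and (B) and (C) hold. Its preimage consists of the sheets $\gamma\mathcal U\times\{\alpha\tau(\gamma)\}$. Take $\beta=1$ within $\epsilon_0/2$ of $\mathcal A$.

Suppose that $\alpha=p/q+\epsilon$ with $0<\epsilon<\epsilon_q$, where $\epsilon_q\le q^{-2}$ is small enough for what follows and depends only on $q$. By Baire's theorem we can fix an $\alpha$ for which this happens for infinitely many $q$. Constants below are independent of $q$ unless indicated. Put
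\[
k=\lfloor(\log1/\epsilon)^{1/8}\rfloor,\qquad L=k^3\ell,\qquad T=kL,\qquad\lambda=L/(q\epsilon)^2 .
\]
Then $T\approx\sqrt{\log\lambda}$ and $\log k\approx\log\log\lambda$. Take $Y_j$ and $w$ from Lemma \ref{walk}.

\emph{A geodesic that follows the walk.} For $e\in\{\pm1\}^2$ fix $b_e\in\Gamma$ with $\tau(b_e)=qe$. Set $g_0=1$ and $g_j=g_{j-1}a^{k^3}b_{Y_j-Y_{j-1}}$. Then
\begin{equation}\label{hol}
\alpha\tau(g_j)\equiv q\epsilon Y_j=(L/\lambda)^{1/2}Y_j\pmod{\Z^2}.
\end{equation}
Fix $o\in\mathcal A$ and put $x_j=g_jo$, so that $d(x_j,x_{j+1})=L+O_q(1)$. Since $\Gamma$ is discrete and torsion free, none of its elements maps one endpoint of $\mathcal A$ to the other. After translation by $g_j^{-1}$, the points $x_{j-1}$ and $x_{j+1}$ therefore approach distinct boundary points as $k\to\infty$. So the Gromov products $(x_{j-1}|x_{j+1})_{x_j}$ are $O_q(1)$.

By the local-to-global principle for hyperbolic spaces \cite[Chapter 5]{GH}, the unit speed geodesic $\Lambda$ from $x_0$ to $x_k$ passes within $O_q(1)$ of $x_j$ at a time $jL+O_q(k)$. Both $x_j$ and $x_{j+1}$ are within $O_q(1)$ of the line $g_j\mathcal A$. Exponential convergence of geodesics in $\mathbb H^2$ then gives
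\begin{equation}\label{follow}
d(\Lambda(t),g_j\mathcal A)\le\epsilon_0/4\quad\text{for}\quad jL+C_qk\le t\le(j+1)L-C_qk,\quad0\le j<k.
\end{equation}

\emph{The quasimode.} Use horocyclic coordinates, in which the metric of $\mathbb H^2$ is $dt^2+e^{2t}dr^2$ and $\Lambda(t)=(t,0)$. Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Define
\[
F=\zeta(t/T)\,\zeta(\lambda^{1/4}r)\,\zeta(8|y|)\,w\big(t/L,(\lambda/L)^{1/2}y\big),\qquad v_\mu=e^{i\mu t-t/2}F ,
\]
and let $u_\mu$ be the sum of the $\Gamma$-translates of $v_\mu$. With $\mathcal M=TL\lambda^{-5/4}$, we have $\|v_\mu\|^2\le C\mathcal M$. Also
\[
(\Delta+\mu^2)v_\mu=e^{i\mu t-t/2}\big(2i\mu\partial_t+\Delta_y+\partial_t^2-\tfrac14+e^{-2t}\partial_r^2\big)F .
\]
The operator $2i\lambda\partial_t+\Delta_y$ annihilates the last factor of $F$. The cutoff in $y$ produces a negligible error, and $e^{4T}\lambda^{1/2}\ll\lambda/T$. Hence
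\[
\|(\Delta+\mu^2)v_\mu\|^2\le C(\lambda/T+|\mu-\lambda|)^2\mathcal M .
\]
By \eqref{hol} and \eqref{follow}, the integral of $\beta^2|v_\mu|^2$ over the preimage of $\Sigma$ is at least
\[
c\lambda^{-1/4}L\Big(\int_0^k|w(s,Y_{\lfloor s\rfloor})|^2ds-O_q(k^2/L)\Big)\ge c\,\mathcal M\,\frac{\lambda\log k}T .
\]

We remove the interference between translates by averaging in $\mu$. The support of $F$ lies over a very thin neighborhood of the line $r=0$. So if two distinct points of this support are $\Gamma$-equivalent, their $t$ coordinates differ by at least a fixed $c_1>0$. Let $\phi$ be a Schwartz probability density with $\supp\hat\phi\subset(-c_1,c_1)$, and let $\mathbb E$ denote integration against $\phi(\mu-\lambda)\,d\mu$. Every cross term is $e^{i\mu(t-t')}$ times a polynomial in $\mu$, with $|t-t'|\ge c_1$, and so has mean zero. Therefore
\begin{equation}\label{avg}
\mathbb E\Big(\|u_\mu\|^2+\frac{T^2}{\lambda^2}\|(\Delta+\mu^2)u_\mu\|^2\Big)\le C\mathcal M,\qquad\mathbb E\|Ru_\mu\|^2\ge c\,\mathcal M\,\frac{\lambda\log k}T .
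\end{equation}

\emph{Conclusion.} Let $N^\sharp=\sup\{N(\lambda',1/T):\lambda/4\le\lambda'\le4\lambda\}$. For $|\mu-\lambda|\le\lambda/2$ and any $u\in C^\infty(M)$,
\[
\|Ru\|^2\le C(N^\sharp+\log\lambda)\Big(\|u\|^2+\frac{T^2}{\lambda^2}\|(\Delta+\mu^2)u\|^2\Big).
\]
To see this, split the spectrum into windows of width $1/T$ in $[\lambda/4,4\lambda]$ and into unit windows elsewhere. Apply Cauchy--Schwarz with the weights $1+T|\lambda'^2-\mu^2|/\lambda$, and use \cite{BGT} on the unit windows.

The range $|\mu-\lambda|>\lambda/2$ contributes $O(\lambda^{-\infty})$ to $\mathbb E\|Ru_\mu\|^2$. So \eqref{avg} gives $N^\sharp\ge c\lambda\log k/T$ for large $q$. A window of width $1/T$ in this range is covered by $O(T^{-1}\log\lambda)$ windows $[\lambda'',\lambda''+1/\log\lambda'']$ with $\lambda''\approx\lambda$. By subadditivity, one of them satisfies
\[
N(\lambda'',1/\log\lambda'')\ge c\,\frac{\lambda''\log\log\lambda''}{\log\lambda''}.
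\]
Letting $q\to\infty$ completes the proof.
\end{proof}

\end{document}
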